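\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\htop}{h_{\rm top}}

\title[An elementary proof of the LDP for linear mod 1 transformations]
{An elementary proof of the large deviation principle for linear mod 1 transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chung and Yamamoto that
$x\mapsto\beta x+\alpha$ (mod $1$) with $\beta>2$ satisfies the level-2 large deviation principle
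with its measure of maximal entropy. An explicit closing lemma and a counting argument take the place of
Hofbauer's Markov diagram and of the theory of countable Markov shifts.
We also correct the formula for the rate function at certain exceptional parameters.
\end{abstract}

\maketitle

\section{Introduction}

For a Borel map $T$ of a metrizable space $X$, write $\M(X)$ for the space of Borel probability measures with the
weak${}^*$ topology and $\M_T(X)$ for the set of invariant ones. The empirical measures of a point $x$ are
$\delta_n^T(x):=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx}$, and when $T^nx=x$ we call $\delta_n^T(x)$ a
\textit{periodic measure}. The \textit{(level-2) large deviation principle} with reference measure $m$ asks for a
lower semicontinuous \textit{rate function} $\J\colon\M(X)\to[0,\infty]$ such that
\[
\limsup_{n\to\infty}\frac1n\log m\{\delta_n^T\in\mathcal K\}\le-\inf_{\mathcal K}\J,
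\qquad
\liminf_{n\to\infty}\frac1n\log m\{\delta_n^T\in\mathcal U\}\ge-\inf_{\mathcal U}\J
\]
for all closed $\mathcal K$ and all open $\mathcal U$. There is at most one such function
(\cite[Lemma 4.1.4]{DZ}).

From now on $X=[0,1]$, and $T$ is \textit{piecewise monotonic}: it is continuous and strictly monotone on each
interval $(a_{i-1},a_i)$ of a partition $0=a_0<\cdots<a_q=1$. If $T$ is transitive and its topological entropy
$\htop(T)$ is positive, then it has exactly one measure of maximal entropy (\cite{H1}).
Large deviations for this measure were obtained under the specification property (see \cite{Yo2}), and by
Pfister and Sullivan for all $\beta$-transformations (\cite{PS}).
Chung and Yamamoto (\cite{CY1}) then treated Parry's \textit{linear mod 1 transformations} (\cite{P1})
\[
T_{\alpha,\beta}(x)=\beta x+\alpha\ ({\rm mod}\ 1)\quad(0\le x<1),\qquad
T_{\alpha,\beta}(1)=\lim_{x\uparrow1}T_{\alpha,\beta}(x)
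\]
with $0\le\alpha<1$ and $\beta>2$. Their proof rests on Hofbauer's isomorphism with a countable Markov shift and
his description of the maximal measure there (\cite{H1}), on his theorem that periodic measures are dense
(\cite{H2}), and on Takahasi's entropy approximation theorem for countable Markov shifts (\cite{T}).
The later papers \cite{CY2,SY} reach more maps than we consider here, again by way of the Markov diagram.

The purpose of this paper is to prove the theorem of \cite{CY1} without these tools.
To state it, put $T_-(x):=\lim_{y\uparrow x}T_{\alpha,\beta}(y)$ for $0<x\le1$.
We call $(\alpha,\beta)$ \textit{exceptional} if $1$ is a periodic point of $T_-$ of least period at least two.
Whenever $1$ is periodic for $T_-$, we write $\eta$ for the uniform distribution on its $T_-$-orbit.

\begin{maintheorem}\label{A}
Let $T=T_{\alpha,\beta}$ with $0\le\alpha<1$ and $\beta>2$. The large deviation principle holds for $(X,T)$ with
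the measure of maximal entropy $m$ as reference. If $(\alpha,\beta)$ is not exceptional, the rate function is
\begin{equation}\label{rate}
\J(\mu)=\begin{cases}
\htop(T)-h_\mu(T)&(\mu\in\M_T(X)),\\
\infty&(\text{otherwise}),
\end{cases}
\end{equation}
where $h_\mu(T)$ is the metric entropy. If $(\alpha,\beta)$ is exceptional, then
\begin{equation}\label{rate-ex}
\J((1-t)\mu+t\eta)=\htop(T)-(1-t)h_\mu(T)\qquad(\mu\in\M_T(X),\ 0\le t\le1),
\end{equation}
and $\J=\infty$ at all other measures.
\end{maintheorem}

\begin{rem}
In \cite[Theorem A]{CY1}, formula \eqref{rate} is asserted for all parameters. It is always correct on $\M_T(X)$.
At exceptional parameters, however, $\eta$ is not $T$-invariant and has finite rate, so the correction
\eqref{rate-ex} is necessary (see Example \ref{example}).
\end{rem}

Our argument also recovers the general result \cite[Theorem B]{CY1}.
For a word $w=w_0\cdots w_{n-1}$ of length $|w|=n$ in the letters $1,\ldots,q$, set
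$I_w:=\bigcap_{j<n}T^{-j}(a_{w_j-1},a_{w_j})$, and call $w$ \textit{full} if $T^n(I_w)=(0,1)$.
Let $X_T$ be the set of points whose orbits avoid $a_0,\ldots,a_q$. We use two conditions, the first of which
is a rewording of \cite[(1.2)]{CY1}.
\begin{itemize}
\item[(F)] Every non-empty open interval in $X$ contains $I_w$ for some full word $w$.
\item[(P)] Every non-atomic ergodic measure lies in the closed convex hull of the periodic measures carried by $X_T$.
\end{itemize}

\begin{maintheorem}\label{B}
Let $T$ be a transitive piecewise monotonic map of positive entropy satisfying {\rm(F)}, and suppose that every
ergodic measure is a limit of periodic measures. Then the large deviation principle holds with the measure of
maximal entropy as reference. The rate function equals $\htop(T)-h_\mu(T)$ on the closure $\cl(\M_T(X_T))$ and
$\infty$ elsewhere.
\end{maintheorem}

A measure $\mu$ in this closure need not be invariant, but its non-atomic part is of the form $t\mu'$ with
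$\mu'\in\M_T(X)$, and $h_\mu(T)$ is to be read as $t\,h_{\mu'}(T)$.

The proof has two main steps. First, we cut a typical orbit of $T_{\alpha,\beta}$ each time it comes closer to
$\{0,1\}$ than ever before. Every long piece is shadowed by a periodic orbit given by an explicit formula, and (P)
follows (Lemmas \ref{closing} and \ref{lemP}). Second, we turn an arbitrary word into a full word by exchanging a
suffix for a full word with nearly the same statistics. So few suffixes can occur that almost no entropy is lost
(Proposition \ref{replace}). Since full words concatenate freely, the lower bound then comes from the law of large
numbers for independent blocks. For Theorem \ref{A} we quote only textbook facts and the uniqueness of $m$, which
the statement presupposes and which serves only to identify $m$ with Parry's measure.

Several ideas are borrowed. Passing to freely concatenable words is the strategy of \cite{PS} and \cite{CTY}.
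There only a few letters of a word are altered, whereas we may discard most of it.
Splitting off a suffix of small entropy is as in \cite{CT}, and our count of suffixes is the familiar reason why
the Markov diagram has little entropy far from its base (\cite{H1,Bu}).
Substituting periodic orbits for a part of zero entropy is the idea of \cite[Proposition 3.1]{CY1}.
For $T_{\alpha,\beta}$, condition (P) is a weak form of \cite[Theorem 2]{H2}, and closest returns are a classical
device in closing lemmas (see for instance \cite{Yo1}).
What we believe to be new is the direct proof of (P) and the exchange at the level of finite words.

In \S2 we fix notation and prove four lemmas on $T_{\alpha,\beta}$. Theorem \ref{A} is proved in \S3.
Theorem \ref{B} and an exceptional parameter are treated in \S4.

\section{Preliminaries}

In \S2.1 and \S2.2, $T$ has \textit{constant slope} $\beta>1$, that is, it is affine with slope $\pm\beta$ on each
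$(a_{i-1},a_i)$.

\subsection{Symbolic dynamics}
A word $w$ is \textit{admissible} if $I_w\ne\emptyset$, and $\LL_n$ is the set of admissible words of length $n$.
The sets $I_w$, $w\in\LL_n$, are disjoint open intervals, and $T^n$ maps $I_w$ affinely onto an open interval
$Y_w\subset(0,1)$. Thus the Lebesgue measure satisfies $\Leb(I_w)\le\beta^{-|w|}$, with equality if $w$ is full.
For the empty word we put $I_w=Y_w=(0,1)$. From $I_{uv}=I_u\cap T^{-|u|}I_v$ we get
\begin{equation}\label{follow}
Y_{uv}=T^{|v|}(Y_u\cap I_v),\qquad\text{so that }Y_{uv}=Y_v\text{ if }I_v\subset Y_u.
\end{equation}
In particular, concatenations of full words are full. Under (F), every admissible word $u$ has a full extension
$uc$, because a full word $w$ with $I_w\subset I_u$ satisfies $\beta^{-|w|}\le\beta^{-|u|}$ and hence begins with $u$.

Let $\Sigma$ be the compact space of sequences $\omega=\omega_0\omega_1\cdots$ whose initial words are all
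admissible, $\sigma$ the shift on $\Sigma$, and $[w]$ the set of sequences in $\Sigma$ beginning with $w$.
Let $\Phi(\omega)$ be the only point of $\bigcap_n\cl(I_{\omega_0\cdots\omega_{n-1}})$.
The map $\Phi\colon\Sigma\to X$ is continuous, onto and at most two-to-one. The only preimage of a point of $X_T$
is its itinerary, and $X\setminus X_T$ is countable. Hence $\Phi$ conjugates $\sigma$ to $T$ outside countable sets,
and the push forward $\Phi_*$ is a bijection between the non-atomic invariant measures of the two systems which
preserves ergodicity and entropy. Recall that the atoms of an invariant probability measure are periodic points.

For $\nu\in\M(\Sigma)$ put $H_n(\nu):=-\sum_{w\in\LL_n}\nu[w]\log\nu[w]$.
The entropy of $\nu\in\M_\sigma(\Sigma)$ is $h(\nu)=\lim_nH_n(\nu)/n=\inf_nH_n(\nu)/n$.
It is affine and upper semicontinuous, and $\htop(T)=\htop(\Sigma)=\sup_\nu h(\nu)$.

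\subsection{Orbit sums}
On signed measures on $X$ we use the norm
\[
\|\lambda\|:=\sup\Bigl\{\int f\,d\lambda:\ |f|\le1,\ \operatorname{Lip}(f)\le\beta-1\Bigr\},
\]
which induces the weak${}^*$ topology on $\M(X)$. It satisfies $\|\delta_x-\delta_y\|\le(\beta-1)|x-y|$ and
$\|\lambda\|\ge|\lambda(X)|$, the latter with equality for positive $\lambda$.

Set $E_n(\omega):=\sum_{j<n}\delta_{\Phi(\sigma^j\omega)}$. If $\omega$ is the itinerary of $x\in X_T$, this is
$n\delta_n^T(x)$. For each admissible $w$ fix $\omega^w\in[w]$ and put $E(w):=E_{|w|}(\omega^w)$.
If $\omega\in[w]$ and $j<|w|$, then $|\Phi(\sigma^j\omega)-\Phi(\sigma^j\omega^w)|\le\beta^{j-|w|}$.
Summing over $j$ gives $\|E_{|w|}(\omega)-E(w)\|\le1$, and therefore
\begin{equation}\label{add}
\Bigl\|E_{|w^1\cdots w^k|}(\omega)-\sum_{i=1}^kE(w^i)\Bigr\|\le k
\qquad\text{for all words }w^1,\ldots,w^k\text{ and }\omega\in[w^1\cdots w^k].
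\end{equation}
Integrating the case $k=1$ yields
\begin{equation}\label{mean}
\Bigl\|n\Phi_*\nu-\sum_{w\in\LL_n}\nu[w]E(w)\Bigr\|\le1\qquad(\nu\in\M_\sigma(\Sigma),\ n\ge1).
\end{equation}

\subsection{Linear mod 1 transformations}
In this subsection $T=T_{\alpha,\beta}$ with $\beta>2$, and $a_1,\ldots,a_{q-1}$ are the points of $(0,1)$ at which
$\beta x+\alpha$ is an integer. The first lemma is known (\cite[Proposition 3.14]{CLR}); we include the standard
growth argument.

\begin{lem}\label{lemF}
$T$ satisfies {\rm(F)}.
\end{lem}

\begin{proof}
Given an open interval $I$, let $Z_n$ be a longest one among the intervals $T^n(I\cap I_w)$, $w\in\LL_n$.
Each component of $(\beta Z_n+\alpha)\setminus\mathbb Z$ is a translate of $T^{n+1}(I\cap I_w)$ for some
$w\in\LL_{n+1}$. So if $\beta Z_n+\alpha$ contains at most one integer, then $\Leb(Z_{n+1})\ge(\beta/2)\Leb(Z_n)$.
As $\beta>2$, this cannot happen for every $n$. Hence some $\beta Z_n+\alpha$ contains two integers, and then
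$T^{n+1}(I\cap I_w)=(0,1)$ for some $w\in\LL_{n+1}$. This word is full and $I_w\subset I$.
\end{proof}

Put $d(x):=\min\{x,1-x\}$. Since $\beta>2$, we can fix $k_0\ge1$ such that $2\beta^{k-1}<\beta^k-1$ for all $k\ge k_0$.

\begin{lem}[Closing lemma]\label{closing}
Let $k\ge k_0$, and suppose that $r:=d(x)$ is positive and
\[
d(T^kx)\le r\le d(T^jx)\qquad(0\le j<k).
\]
Then there is $y\in X_T$ with $T^ky=y$ and $\|k\delta_k^T(x)-k\delta_k^T(y)\|\le1$.
\end{lem}

\begin{proof}
Both $x$ and $T^kx$ are within $r$ of an integer, so $x\equiv T^kx+\theta\pmod1$ with $|\theta|\le2r\le1$. Put
\[
y_j:=T^jx+\frac{\beta^j\theta}{\beta^k-1}\qquad(0\le j\le k).
\]
Modulo $1$ we have $y_{j+1}\equiv\beta y_j+\alpha$ and $y_k\equiv y_0$. For $j<k$ the choice of $k_0$ gives
$|y_j-T^jx|<r\le d(T^jx)$, so $y_j\in(0,1)$. Hence $y_0,\ldots,y_{k-1}$ is a periodic orbit of $T$.
It lies in $X_T$, because it avoids $0$ and $1$ and $T(a_i)=0$ for $0<i<q$.
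Finally, $(\beta-1)\sum_{j<k}|y_j-T^jx|=|\theta|\le1$.
\end{proof}

\begin{lem}\label{lemP}
$T$ satisfies {\rm(P)}.
\end{lem}

\begin{proof}
Let $\mu$ be non-atomic and ergodic, and let $\rho$ be the minimum of $d$ on its support.
Then $\mu\{d\le\rho\}=0$. By the ergodic theorem there is $x$ with $\delta_n^T(x)\to\mu$ and $d(T^nx)>\rho$ for all
$n$. Since the open sets $\{d<\rho+\epsilon\}$ have positive measure, $\inf_nd(T^nx)=\rho$.
Let $n_0=0$, and let $n_{i+1}$ be the first $n>n_i$ with $d(T^nx)<d(T^{n_i}x)$.
Then $d(T^{n_i}x)$ decreases to $\rho$, so $\limsup_ii/n_i\le\mu\{d\le\rho+\epsilon\}$ for every $\epsilon>0$.
Thus $i/n_i\to0$.

Put $k_i':=n_{i+1}-n_i$. For every $i$ there is a periodic measure $\mu_i$ carried by $X_T$ with
\[
\|k_i'\delta_{k_i'}^T(T^{n_i}x)-k_i'\mu_i\|\le2k_0.
\]
Indeed, if $k_i'\ge k_0$, as happens for some $i$, then Lemma \ref{closing} provides one, and if $k_i'<k_0$ any
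such measure will do. Adding these estimates, we see that $\delta_{n_i}^T(x)$ is within $2k_0\,i/n_i$ of a convex
combination of $\mu_0,\ldots,\mu_{i-1}$. Now let $i\to\infty$.
\end{proof}

The last lemma is due to Parry (\cite{P1}).

\begin{lem}\label{parry}
$T$ has an invariant probability density which is bounded away from $0$ and $\infty$.
\end{lem}

\begin{proof}
We consider functions on $(0,1)$. Let $\chi_t$ be the indicator function of $(0,t)$, and put
$\varphi_n:=\chi_{T^n1}-\chi_{T^n0}$ and $\varphi:=\sum_{n\ge0}\beta^{-n}\varphi_n$.
Since $\varphi_0=1$, we have $|\varphi-1|\le1/(\beta-1)<1$.
Let $Qf(y):=\sum_{Tx=y}f(x)$, so that $\beta^{-1}Q$ is the action of $T$ on densities. For almost every $y$,
\[
Q\chi_t(y)=\#\{i\in\mathbb Z:\alpha<y+i<\beta t+\alpha\}=(\beta t+\alpha-Tt)+\chi_{Tt}(y)-\chi_\alpha(y).
\]
Hence each $Q\varphi_n-\varphi_{n+1}$ is almost everywhere constant, and so is $\beta^{-1}Q\varphi-\varphi$.
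The last function has integral zero, so it vanishes. It remains to normalize $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We first establish the large deviation principle with Lebesgue measure as reference.

\begin{maintheorem}\label{C}
Let $T$ have constant slope $\beta>1$ and satisfy {\rm(F)} and {\rm(P)}. Then $\htop(T)=\log\beta$, and the large
deviation principle holds with reference measure $\Leb$ and rate function
\begin{equation}\label{rateC}
\J(\mu)=\inf\{\log\beta-h(\nu):\nu\in\M_\sigma(\Sigma),\ \Phi_*\nu=\mu\}\qquad(\inf\emptyset=\infty).
\end{equation}
\end{maintheorem}

The next two statements assume the hypotheses of Theorem \ref{C}. For a finite measure $\lambda$ on $X$, put
\[
D(\lambda):=\inf\{\|\lambda-E(g)\|:g\text{ is a full word}\}.
\]

\begin{lem}\label{approx}
$\max_{w\in\LL_n}D(E(w))=o(n)$ as $n\to\infty$.
\end{lem}

\begin{proof}
The function $D$ is $1$-Lipschitz, and $D(\lambda+\lambda')\le D(\lambda)+D(\lambda')+2$ by \eqref{add}. Therefore
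\[
\mathcal C:=\{\mu\in\M(X):D(t\mu)=o(t)\text{ as }t\to\infty\}
\]
is closed and convex. We claim that
\begin{equation}\label{inC}
\Phi_*\nu\in\mathcal C\qquad\text{for all }\nu\in\M_\sigma(\Sigma).
\end{equation}

Suppose first that $\nu$ is the periodic measure of $\omega=uuu\cdots$. Replacing $u$ by $uu$ if necessary, we may
assume that $T^{|u|}$ is increasing on $I_u$. It agrees there with an expanding affine map which fixes the point
$\Phi(\omega)\in\cl(I_u)$, so $I_u\subset Y_u$. Choose $c$ such that $uc$ is full. By \eqref{follow}, for every
$k\ge1$ the $k$-fold repetition $u^k$ has $Y_{u^k}=Y_u$, and so $u^kc$ is full. By \eqref{add},
$\|E(u^kc)-k|u|\Phi_*\nu\|$ is bounded in $k$. Hence $\Phi_*\nu\in\mathcal C$.
An ergodic measure is periodic or non-atomic, so (P) extends \eqref{inC} to all ergodic $\nu$, and the
Krein--Milman theorem extends it to all invariant $\nu$.

Now let $w(n)\in\LL_n$ be arbitrary. Every subsequence of $\delta_n^\sigma(\omega^{w(n)})$ has a further
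subsequence converging to some $\nu\in\M_\sigma(\Sigma)$. Along it $E(w(n))/n\to\Phi_*\nu$, and so
$D(E(w(n)))\le D(n\Phi_*\nu)+o(n)=o(n)$.
\end{proof}

\begin{prop}\label{replace}
For every $\epsilon>0$ there are $N\ge1/\epsilon$ and a map $R$ from $\LL_N$ to the set of full words such that
\begin{enumerate}
\item $\|E(R(w))-E(w)\|\le\epsilon N$ for all $w\in\LL_N$;
\item each $x\in X$ lies in $I_{R(w)}$ for at most $e^{\epsilon N}$ words $w\in\LL_N$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\ell$ with $e^{\epsilon\ell}\ge2$, and for each $v\in\LL_\ell$ fix a full extension $vc(v)$.
Let $N=r\ell$, and write $w\in\LL_N$ as $v_1\cdots v_r$ with $v_j\in\LL_\ell$.
Let $i$ be the largest index with $I_{v_i}\subset Y_{v_1\cdots v_{i-1}}$; the index $1$ always has this property.
Put $u:=v_1\cdots v_i$ and $s:=v_{i+1}\cdots v_r$. By \eqref{follow} we have $Y_u=Y_{v_i}$, so $uc(v_i)$ is full.
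Choose a full word $g$ with $\|E(s)-E(g)\|\le D(E(s))+1$, and define the full word
\[
R(w):=u\,c(v_i)\,g.
\]
By \eqref{add}, $\|E(R(w))-E(w)\|\le D(E(s))+|c(v_i)|+6$. Since $|s|\le N$ and $\LL_\ell$ is finite,
Lemma \ref{approx} shows that this is $o(N)$, uniformly in $w$. So (1) holds for all large $r$.

If $x\in I_{R(w)}$, then $x$ and $i$ determine $u$. For $j>i$, the interval $I_{v_j}$ meets the interval
$Y_{v_1\cdots v_{j-1}}$ without being contained in it, so it contains one of its two endpoints.
Thus $v_1\cdots v_{j-1}$ leaves at most two choices for $v_j$. The number of possible words $w$ is therefore at most
$\sum_{i=1}^r2^{r-i}<2^r\le e^{\epsilon N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $h$ is upper semicontinuous on the compact set $\M_\sigma(\Sigma)$, the sets
$\{\J\le b\}=\Phi_*\{h\ge\log\beta-b\}$, $b\in\mathbb R$, are compact. So $\J$ is lower semicontinuous.

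\smallskip
\textit{Lower bound.}
Let $\nu\in\M_\sigma(\Sigma)$, and let $\mathcal U$ be an open set containing $\mu:=\Phi_*\nu$.
Let $\epsilon>0$ be so small that $\mathcal U$ contains the closed ball of radius $9\epsilon$ about $\mu$.
Take $N$ and $R$ from Proposition \ref{replace}, and for large $n$ put $k:=\lfloor n/N\rfloor$.
Draw $w^1,\ldots,w^k\in\LL_N$ independently, each with law $w\mapsto\nu[w]$.
By the weak law of large numbers and \eqref{mean}, with probability at least $1/2$ we have
\[
\prod_{i=1}^k\nu[w^i]\le e^{-k(H_N(\nu)-1)}\le e^{-kN(h(\nu)-\epsilon)}
\quad\text{and}\quad
\Bigl\|\sum_{i=1}^kE(w^i)-kN\mu\Bigr\|\le2k.
\]
So at least $\frac12e^{kN(h(\nu)-\epsilon)}$ tuples have these two properties. For each of them consider the full
word $W:=R(w^1)\cdots R(w^k)$. If $\omega\in[W]$, then \eqref{add} and Proposition \ref{replace} (1) give
\[
\|E_{|W|}(\omega)-kN\mu\|\le k+\epsilon kN+2k\le4\epsilon kN.
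\]
Comparing total masses, we get $\bigl||W|-kN\bigr|\le4\epsilon kN$, and hence
$\|E_n(\omega)-n\mu\|\le8\epsilon kN+2N\le9\epsilon n$. Thus $\delta_n^T\in\mathcal U$ on $I_W\cap X_T$, a set of
Lebesgue measure $\beta^{-|W|}\ge\beta^{-(1+4\epsilon)kN}$.
A point $x$ lies in $I_W$ for at most $e^{\epsilon kN}$ tuples, as we see by applying
Proposition \ref{replace} (2) to $x$, then to $T^{|R(w^1)|}x$, and so on. Therefore
\[
\Leb\{\delta_n^T\in\mathcal U\}\ge\tfrac12\,e^{kN(h(\nu)-2\epsilon)}\beta^{-(1+4\epsilon)kN}.
\]
Letting $n\to\infty$ and then $\epsilon\to0$, we obtain
$\liminf_n\frac1n\log\Leb\{\delta_n^T\in\mathcal U\}\ge h(\nu)-\log\beta$, which is the lower bound.

\smallskip
\textit{Upper bound.}
We follow Misiurewicz's proof of the variational principle (see \cite[Theorem 8.6]{W}).
First let $\mathcal K$ be closed and convex. Let $\mathcal W_n$ be the set of $w\in\LL_n$ such that
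$\delta_n^T(x)\in\mathcal K$ for some $x\in I_w\cap X_T$. Then
$\Leb\{\delta_n^T\in\mathcal K\}\le\beta^{-n}\#\mathcal W_n$, and we may disregard those $n$ for which
$\mathcal W_n$ is empty. Let $\lambda_n$ be the uniform distribution on $\{\omega^w:w\in\mathcal W_n\}$, and put
$\nu_n:=\frac1n\sum_{j<n}\sigma^j_*\lambda_n$. By \eqref{add} and convexity, $\Phi_*\nu_n$ is within $1/n$ of
$\mathcal K$. For $0\le i<\ell$, subadditivity of entropy gives
\[
\log\#\mathcal W_n=H_n(\lambda_n)\le\ell\log q+\sum_{0\le j<n,\ j\equiv i\ ({\rm mod}\ \ell)}H_\ell(\sigma_*^j\lambda_n).
\]
Averaging over $i$ and using the concavity of $H_\ell$, we get
$\log\#\mathcal W_n\le\ell\log q+\frac n\ell H_\ell(\nu_n)$.
Pass to a subsequence which realizes $\limsup_n\frac1n\log\#\mathcal W_n$ and along which $\nu_n$ converges.
The limit $\nu$ is invariant, $\Phi_*\nu\in\mathcal K$, and the upper limit is at most
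$\inf_\ell H_\ell(\nu)/\ell=h(\nu)$. This proves the upper bound for convex $\mathcal K$.
If $\mathcal K$ is any closed set and $b<\inf_{\mathcal K}\J$, then by compactness and lower semicontinuity
$\mathcal K$ is covered by finitely many closed balls on which $\J>b$. Balls are convex, so the general case follows.

\smallskip
The two bounds, applied to the whole of $\M(X)$, give $\inf\J=0$. Hence $\J\ge0$ and $\htop(T)=\log\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{C} applies by Lemmas \ref{lemF} and \ref{lemP}. The invariant measure of Lemma \ref{parry} gives mass
$O(\beta^{-n})$ to each $I_w$ with $w\in\LL_n$. Its entropy is therefore at least $\log\beta=\htop(T)$, so it is $m$.
As its density is bounded away from $0$ and $\infty$, the large deviation principle holds with reference measure
$m$ and rate function \eqref{rateC}.

It remains to make \eqref{rateC} explicit. For $\omega\in\Sigma$, the points $x_j:=\Phi(\sigma^j\omega)$ satisfy
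$x_{j+1}=\beta x_j+\alpha-(\omega_j-1)$. Let $\Sigma_0$ be the set of $\omega$ with $x_j<1$ for all $j$.
On $\Sigma_0$ this relation says that $x_{j+1}=Tx_j$ and $\omega_j=\lfloor\beta x_j+\alpha\rfloor+1$.
Every $x\in[0,1)$ has a preimage in $\Sigma_0$, namely the limit of the itineraries of $y\in X_T$ as
$y\downarrow x$. Hence $\Phi$ is a Borel conjugacy from $(\Sigma_0,\sigma)$ to $([0,1),T)$.

The point $1$ has a single preimage $\kappa$, the limit of the itineraries as $y\uparrow1$, and
$\Phi(\sigma^j\kappa)=T_-^j(1)$. So $\kappa$ is periodic if and only if $1$ is periodic for $T_-$.
The set $\Sigma\setminus\Sigma_0=\bigcup_{j\ge0}\sigma^{-j}\{\kappa\}$ is countable. An invariant measure can
therefore charge it only if $\kappa$ is periodic, and then its restriction to this set is a multiple of the periodic
measure of $\kappa$, which has entropy zero and image $\eta$.
Likewise, since $T[0,1)\subset[0,1)$, a $T$-invariant measure can charge $1$ only if $T(1)=1$, and then
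$\eta=\delta_1$.

Consequently, if $(\alpha,\beta)$ is not exceptional, $\Phi_*$ is an entropy preserving bijection from
$\M_\sigma(\Sigma)$ to $\M_T(X)$, and \eqref{rateC} becomes \eqref{rate}.
If it is exceptional, $\Phi_*$ is a bijection from $\M_\sigma(\Sigma)$ to the set of measures $(1-t)\mu+t\eta$ with
$\mu\in\M_T(X)$ and $0\le t\le1$, the number $t$ being determined by the mass at $1$.
The preimage of such a measure has entropy $(1-t)h_\mu(T)$, which gives \eqref{rate-ex}.
\end{proof}

\section{Further applications}

To deduce Theorem \ref{B} from Theorem \ref{C} we use two classical results, neither of which was needed above.
\begin{itemize}
\item A transitive piecewise monotonic map of positive entropy, continuous or not, is conjugate by a
homeomorphism of $[0,1]$ to a map of constant slope $\beta>1$ (\cite{P2,AM}).
\item A piecewise $C^2$ interval map with $\inf|T'|>1$ has an invariant probability density of bounded variation
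(\cite{LY}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{B}]
By the first result we may assume that $T$ has constant slope $\beta>1$. Only finitely many periodic orbits meet
$\{a_0,\ldots,a_q\}$, so a non-atomic ergodic measure is a limit of periodic measures carried by $X_T$.
Thus (P) holds and Theorem \ref{C} applies.

Let $m_0$ be an invariant probability measure whose density has bounded variation. This density is bounded, and it
exceeds some $b>0$ on an open interval, hence on $I_w$ for a full word $w$. For every Borel set $B$ we get
$m_0(B)=m_0(T^{-|w|}B)\ge b\beta^{-|w|}\Leb(B)$. As in the proof of Theorem \ref{A}, it follows that $m_0$ is the
measure of maximal entropy and that the large deviation principle holds for it with rate function \eqref{rateC}.

If $\mu=\Phi_*\nu$ with $\nu\in\M_\sigma(\Sigma)$, then $\Phi$ identifies the non-atomic parts of $\nu$ and $\mu$,
and the atomic part of $\nu$ carries no entropy. So $h(\nu)=h_\mu(T)$, and we need only show that
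$\Phi_*\M_\sigma(\Sigma)=\cl(\M_T(X_T))$. The left side is compact and contains $\M_T(X_T)$.
Conversely, by \eqref{inC}, every $\mu$ in the left side is a limit of $E(g)/|g|$ along full words $g$ with
$|g|\to\infty$. Fix a full word $z$ with $\cl(I_z)\subset(0,1)$. Since $\cl(I_{zg})\subset(0,1)=Y_{zg}$, the map
$T^{|zg|}$ has a fixed point in $I_{zg}$. This point lies in $X_T$, and by \eqref{add} its periodic measure tends
to $\mu$.
\end{proof}

We close by showing that exceptional parameters exist. For $\alpha=0$, the distinction between $T$ and its left
continuous version $T_-$ is familiar; see for instance \cite[\S3]{HHJL}.

\begin{ex}\label{example}
Let $\alpha=0$ and $\beta=1+\sqrt2$. Then $T(1)=T_-(1)=\beta-2=1/\beta$ and $T_-(1/\beta)=1$, whereas $T(1/\beta)=0$.
So $(\alpha,\beta)$ is exceptional, and $\eta=\frac12(\delta_1+\delta_{1/\beta})$ is not $T$-invariant.
Theorem \ref{A} gives $\J(\eta)=\log\beta$, while \eqref{rate} would give $\infty$. Since the rate function is
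unique, \eqref{rate} fails for this map. The step of \cite{CY1} which breaks down is the final identity
$\cl(\M_T(X_T))=\M_T(X)$, as $\eta$ belongs to its left side only.
\end{ex}

\end{document}
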